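\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\Sp}{\overleftarrow{\mathcal{S}}}
\newcommand{\Si}{\overrightarrow{\mathcal{S}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A direct solution to the Stieltjes moment problem]{A direct solution to the Stieltjes moment problem in Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Debrouwere's theorem, which determines when the Stieltjes moment mapping on a Gelfand-Shilov space of Beurling or Roumieu type is onto and when it admits a continuous linear right inverse. All solutions are built from one sequence of functions, obtained from the maximum principle and the Hahn-Banach theorem. The converse statements come from the Poisson and Cauchy-Schwarz inequalities. No solution of the Borel or Borel-Ritt problem is used.
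\end{abstract}

\maketitle

\section{Introduction}
By classical results of Boas \cite{Boas} and P\'olya \cite{Polya}, any sequence of complex numbers occurs as the moment sequence of a complex measure on $[0,\infty)$. A. J. Dur\'an \cite{Duran} proved that the measure can be given a density in the Schwartz class: the equations
\[
\int_0^\infty x^p\varphi(x)\dd x=a_p,\qquad p\in\N,
\]
always have a rapidly decreasing smooth solution $\varphi$ that vanishes on $(-\infty,0]$. If $\varphi$ must decay at a prescribed rate, as in the spaces of Gelfand and Shilov \cite{G-S}, its moments obey a matching growth restriction, and one asks whether this is the only restriction. After partial answers in \cite{C-K-Y,L-S08,L-S09,D-J-S}, the question was settled by Debrouwere \cite{D}. This article gives a simpler proof of his theorem.

We first recall the setting; precise definitions are in Section \ref{sect-prel}. Given a weight sequence $(M_p)_{p\in\N}$, put $m_p=M_p/M_{p-1}$. Consider the smooth functions $\varphi$ on $\R$ with support in $[0,\infty)$ and the sequences $(a_p)_{p\in\N}$ that satisfy
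\[
\sup_{p\in\N}\sup_{x\geq0}\frac{h^px^p|\varphi^{(n)}(x)|}{M_p}<\infty\quad(n\in\N),\qquad\qquad \sup_{p\in\N}\frac{h^p|a_p|}{M_p}<\infty.
\]
Requiring these bounds for every $h>0$ gives the Beurling spaces $\Sb_{(M_p)}(0,\infty)$ and $\Lambda_{(M_p)}$. Requiring them for one $h>0$ gives the Roumieu spaces $\Si_{\{M_p\}}(0,\infty)$ and $\Lambda_{\{M_p\}}$. Let $\MM$ send a function to its sequence of moments. The answer involves two conditions:
\begin{itemize}
\item[$(\gamma_2)$] $\displaystyle\sup_{p\in\Z_+}\frac1p\sum_{j=p}^\infty\Big(\frac{m_p}{m_j}\Big)^{1/2}<\infty$.
\item[$(\beta_2)$] $\displaystyle\forall\varepsilon>0\ \exists n\geq2\,:\ \limsup_{p\to\infty}\Big(\frac{M_{np}}{M_p}\Big)^{\frac1{p(n-1)}}\frac1{m_{np}}\leq\varepsilon$.
\end{itemize}

\begin{theorem}[{\cite[Thm.\ 1.2]{D}}]\label{thm-intro}
Suppose that the weight sequence $(M_p)_{p\in\N}$ is log-convex and derivation closed.
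\begin{itemize}
\item[$(a)$] For $\MM:\Sb_{(M_p)}(0,\infty)\to\Lambda_{(M_p)}$, surjectivity and the existence of a continuous linear right inverse are both equivalent to $(\gamma_2)$.
\item[$(b)$] For $\MM:\Si_{\{M_p\}}(0,\infty)\to\Lambda_{\{M_p\}}$, surjectivity is equivalent to $(\gamma_2)$.
\item[$(c)$] For $\MM:\Si_{\{M_p\}}(0,\infty)\to\Lambda_{\{M_p\}}$, the existence of a continuous linear right inverse is equivalent to the conjunction of $(\gamma_2)$ and $(\beta_2)$.
\end{itemize}
\end{theorem}
\noindent We prove the more complete form \cite[Thm.\ 6.1]{D}, which also covers a larger Roumieu space; see Theorem \ref{thm-main}.

The work preceding \cite{D} followed A. L. Dur\'an and Estrada \cite{D-E} in transferring the question to the Borel-Ritt problem. Debrouwere transfers it instead to Petzsche's theorems \cite{Petzsche} on the Borel mapping, by means of the Fourier transform and an interpolating sequence from \cite{S-V}. To make his solutions flat at the origin, he uses Eidelheit's theorem, a structure theorem for the dual space, Schauder frames and results on $(LF)$-spaces. The later extension theorems of \cite{JG-S-S} rest on \cite{D}. The optimal flat functions of \cite{JG-MC-S-S}, combined with the reduction in \cite{D-J-S}, offer another route to the solvability assertion in $(b)$; see \cite{MC} for further developments. We know of no earlier proof of the whole theorem other than that of \cite{D}.

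Our proof makes no reduction to another problem. It studies functions whose $p$-th moment is $1$ and whose other moments vanish. An inequality for polynomials produces a \emph{measure} on $[m_{p+1},\infty)$ with these moments. Multiplicative convolution with a bump function only rescales each moment, so it turns this measure into a smooth function of the same kind. This function vanishes near the origin, and no flatness problem arises. One estimate for these functions yields all three existence statements. Conversely, applying the Poisson inequality to the Cauchy transform of such a function gives $(\gamma_2)$, and applying the Cauchy-Schwarz inequality to its moments gives $(\beta_2)$.

Several of the underlying ideas are known. Solving a weighted moment problem by duality, from bounds for the coefficients of polynomials, goes back at least to Carleson \cite{Carleson}; see \cite[Sect.\ 3]{N-R-S} for an account of his theorem and \cite{D25} for a recent use of duality in unrestricted moment problems. From Petzsche's treatment of the Borel mapping \cite{Petzsche} we borrow the scheme of lifting each unit vector separately with a weight adapted to its index, the testing of necessity on unit vectors, and the observation that conditions such as $(\gamma_2)$ improve themselves. Infinite products and Poisson integrals like ours are standard in the theory of quasianalyticity (cf.\ \cite{Komatsu}), and so is multiplicative convolution as a means of smoothing. The contribution here is to combine these ideas directly on the half-line.

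Section \ref{sect-prel} contains the definitions and the textbook facts that we quote. Section \ref{sect-FA} extracts uniform estimates from surjectivity and from a right inverse, and Section \ref{sect-constr} carries out the construction. The theorem is proved in Section \ref{sect-main}. Section \ref{sect-dagger} shows that the same proof gives ultradifferentiable solutions.

\section{Preliminaries}\label{sect-prel}
\subsection{Notation and quoted results}
We write $\N=\{0,1,\ldots\}$, $\Z_+=\N\setminus\{0\}$ and $e_p=(\delta_{p,q})_{q\in\N}$. Empty products equal $1$. The moments and absolute moments of $\varphi$ are
\[
\mu_q(\varphi)=\int_0^\infty x^q\varphi(x)\dd x,\qquad I_q(\varphi)=\int_0^\infty x^q|\varphi(x)|\dd x,
\]
and $\MM(\varphi)=(\mu_q(\varphi))_{q\in\N}$.

Besides the theorems of Baire, Hahn-Banach and Riesz and elementary function theory, the proof of Theorem \ref{thm-main} uses two facts. The first is the open mapping theorem \cite[Thm.\ 2.11]{Rudin}: a continuous linear mapping between Fr\'echet spaces with non-meagre range is open. The second is the Poisson inequality \cite[Ch.\ II, Sect.\ 4]{Garnett}: if $g$ is bounded and continuous on $\{\im t\geq0\}$, holomorphic on $\{\im t>0\}$, and $g(i)\neq0$, then
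\begin{equation}\label{poisson}
\log|g(i)|\leq\frac1\pi\int_{-\infty}^\infty\frac{\log|g(t)|}{1+t^2}\dd t.
\end{equation}

\subsection{Weight sequences}
A \emph{weight sequence} is a positive sequence $(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $m_p=M_p/M_{p-1}$ tend to infinity. \emph{Throughout the article}, $(M_p)_{p\in\N}$ is a weight sequence that is log-convex and derivation closed:
\begin{itemize}
\item[$(\operatorname{lc})$] $m_p\leq m_{p+1}$ for all $p\in\Z_+$.
\item[$(\operatorname{dc})$] $m_p\leq H^p$ for some $H\geq1$ and all $p\in\Z_+$.
\end{itemize}
The usual form $m_p\leq C_0H^p$ of $(\operatorname{dc})$ reduces to this one on replacing $H$ by $C_0H$.

Condition $(\beta_2)$ is equivalent to
\begin{equation}\label{beta}
\forall\varepsilon\in(0,1)\ \exists n\geq2\ \exists C\geq1\ \forall k\in\Z_+\,:\quad\prod_{k<j\leq nk}\frac{m_j}{m_{nk}}\leq C\varepsilon^{nk}.
\end{equation}
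Indeed, the expression in $(\beta_2)$, with $p=k$, is the $(n-1)k$-th root of this product, and $nk/2\leq(n-1)k\leq nk$.

\subsection{Gelfand-Shilov spaces of type $\Sb_\ast(0,\infty)$}
For $n\in\N$ and $h>0$ put
\[
\|\varphi\|_{n,h}=\max_{k\leq n}\sup_{q\in\N}\sup_{x\geq0}\frac{h^qx^q|\varphi^{(k)}(x)|}{M_q},\qquad\|a\|_h=\sup_{p\in\N}\frac{h^p|a_p|}{M_p}.
\]
The functions $\varphi\in C^n(\R)$ supported in $[0,\infty)$ with $\|\varphi\|_{n,h}<\infty$ form a Banach space $\Sb^n_h$. The sequences with $\|a\|_h<\infty$ form a Banach space $\Lambda_h$. With $\Sb_h=\varprojlim_n\Sb^n_h$, the spaces of \cite{D} are
\begin{gather*}
\Lambda_{(M_p)}=\varprojlim_{h\to\infty}\Lambda_h,\qquad\Lambda_{\{M_p\}}=\varinjlim_{h\to0^+}\Lambda_h,\qquad\Sb_{(M_p)}(0,\infty)=\varprojlim_{h\to\infty}\Sb_h,\\
\Si_{\{M_p\}}(0,\infty)=\varinjlim_{h\to0^+}\Sb_h,\qquad\Sp_{\{M_p\}}(0,\infty)=\varprojlim_{n\to\infty}\varinjlim_{h\to0^+}\Sb^n_h.
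\end{gather*}
The inclusions
\begin{equation}\label{inclusions}
\Sb_{(M_p)}(0,\infty)\subseteq\Si_{\{M_p\}}(0,\infty)\subseteq\Sp_{\{M_p\}}(0,\infty)\subseteq\varinjlim_{h\to0^+}\Sb^0_h
\end{equation}
are continuous, and point evaluations are continuous on all these spaces. Splitting the integral at $x=1$ and using $M_{q+2}\leq H^{2q+3}M_q$, we get
\begin{equation}\label{integral}
I_q(\varphi)\leq\sup_{x\geq0}x^q|\varphi(x)|+\sup_{x\geq0}x^{q+2}|\varphi(x)|\leq\Big(1+\frac{H^3}{h^2}\Big)\Big(\frac{H^2}h\Big)^qM_q\|\varphi\|_{0,h}.
\end{equation}
Thus $\MM:\Sb^0_h\to\Lambda_{h/H^2}$ is continuous for every $h>0$. In particular, $\MM$ maps each of the Gelfand-Shilov spaces continuously into the sequence space of the same type.

\section{Uniform estimates}\label{sect-FA}
The necessity of $(\gamma_2)$ and $(\beta_2)$ will be read off from the following bounds.

\begin{lemma}\label{lem-baire}
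\leavevmode
\begin{itemize}
\item[$(a)$] Suppose that $\Lambda_{(M_p)}\subseteq\MM(\Sp_{\{M_p\}}(0,\infty))$. There are $B\geq1$ and continuous functions $f_p$ with $\MM(f_p)=e_p$ and
\[
I_q(f_p)\leq B^{p+q+1}\frac{M_q}{M_p},\qquad p,q\in\N.
\]
\item[$(b)$] Suppose that $R:\Lambda_{\{M_p\}}\to\Sp_{\{M_p\}}(0,\infty)$ is linear and continuous. For each $\varepsilon>0$ there is $B_\varepsilon\geq1$ with
\[
I_q(Re_p)\leq\varepsilon^pB_\varepsilon^{q+1}\frac{M_q}{M_p},\qquad p,q\in\N.
\]
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ For $k\in\Z_+$, the pairs $(f,a)$ with $\MM(f)=a$ form a closed subspace $Y_k$ of the Fr\'echet space $\Sb^0_{1/k}\times\Lambda_{(M_p)}$. The ranges of the projections $Y_k\to\Lambda_{(M_p)}$ cover $\Lambda_{(M_p)}$. By Baire's theorem one of the ranges is non-meagre, and that projection is open. Hence there are $h,\delta>0$ such that every $a\in\Lambda_{(M_p)}$ with $\|a\|_h\leq\delta$ equals $\MM(f)$ for some $f$ with $\|f\|_{0,1/k}<1$. As $\|e_p\|_h=h^p/M_p$, we find $f_p$ with $\MM(f_p)=e_p$ and $\|f_p\|_{0,1/k}\leq h^p/(\delta M_p)$. Now apply \eqref{integral}.

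$(b)$ The sets $\{a\in\Lambda_\varepsilon\,|\,\|Ra\|_{0,1/k}\leq k\}$, $k\in\Z_+$, are absolutely convex and cover the Banach space $\Lambda_\varepsilon$. They are closed, because $a\mapsto(Ra)(x)$ is continuous for each $x$. By Baire's theorem one of them is a neighbourhood of $0$. Hence $\|Re_p\|_{0,1/k}\leq C\varepsilon^p/M_p$ with $k$ and $C$ independent of $p$, and \eqref{integral} applies again.
\end{proof}

\section{Functions with a single non-zero moment}\label{sect-constr}
We begin with measures. No weight sequence is involved in this step.

\begin{lemma}\label{lem-measure}
Let $b_1,b_2,\ldots$ be positive numbers with $S=\sum_jb_j<\infty$, let $p\in\N$ and let $r>0$. There is a complex measure $\nu$ on $[r,\infty)$ such that, for all $q\in\N$,
\[
\int x^q\dd\nu(x)=\delta_{p,q},\qquad\int x^q\dd|\nu|(x)\leq\frac{e^{6S}\,r^{q-p}}{(b_1\cdots b_q)^2}.
\]
\end{lemma}
\begin{proof}
It suffices to treat $r=1$; in general one takes $r^{-p}$ times the image of $\nu$ under $x\mapsto rx$. Consider the entire functions
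\[
E(t)=\prod_{j=1}^\infty\big(1+b_j(1-it)\big)^2,\qquad W(x)=\prod_{j=1}^\infty(1+2b_j+b_j^2x).
\]
For real $t$ we have $|E(t)|=W(1+t^2)$. If $\im t\geq0$, then $1-it$ has positive real part and $|1-it|\geq|1+it|$. So the $j$-th factor of $E(t)$ has modulus at least $\max\{1,b_j^2|1+t^2|\}$, and
\begin{equation}\label{lower}
|E(t)|\geq(b_1\cdots b_q)^2|1+t^2|^q,\qquad\im t\geq0,\ q\in\N.
\end{equation}
Let $P$ be a polynomial. By \eqref{lower}, the function $P(1+t^2)/E(t)$ is holomorphic near the closed upper half-plane and tends to $0$ at infinity there. The maximum principle gives
\[
|P(1+t^2)|\leq|E(t)|\sup_{x\geq1}\frac{|P(x)|}{W(x)},\qquad\im t\geq0.
\]
Each point of the unit circle can be written as $1+t^2$ with $\im t\geq0$ and $|t|\leq\sqrt2$. For such $t$ we have $|E(t)|\leq\prod_j(1+3b_j)^2\leq e^{6S}$. Cauchy's inequality therefore yields
\[
\frac{|P^{(p)}(0)|}{p!}\leq e^{6S}\sup_{x\geq1}\frac{|P(x)|}{W(x)}.
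\]
The functions $P/W$ form a subspace of $C_0([1,\infty))$. By the theorems of Hahn-Banach and Riesz, there is a measure $\sigma$ on $[1,\infty)$ of total variation at most $e^{6S}$ such that $\int(P/W)\dd\sigma=P^{(p)}(0)/p!$ for all $P$. Then $\nu=\sigma/W$ has the required moments. The bound for $|\nu|$ follows from $W(x)\geq(b_1\cdots b_q)^2x^q$ for $x\geq1$.
\end{proof}

The estimates for our functions are expressed through the numbers
\[
\theta_{p,q}=\begin{cases}
\displaystyle\prod_{q<j\leq p}\frac{m_j}{m_{p+1}},&q\leq p,\\[4ex]
\displaystyle\prod_{p<j\leq q}\Big(1+\log\frac j{p+1}\Big)^{-2},&q>p,
\end{cases}
\qquad\qquad\Theta_p(h)=\sup_{q\in\N}h^q\theta_{p,q}.
\]
The first line will account for $(\beta_2)$, and the second for the Beurling case.

\begin{lemma}\label{lem-theta}
The following bounds hold uniformly in $p\in\N$.
\begin{itemize}
\item[$(a)$] For every $h\geq1$ there is $K\geq1$ with $\Theta_p(h)\leq K^{p+1}$.
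\item[$(b)$] $\Theta_p(1)\leq1$.
\item[$(c)$] Under $(\beta_2)$, for every $\varepsilon\in(0,1)$ there are $h,D>0$ with $\Theta_p(h)\leq D\varepsilon^p$.
\end{itemize}
\end{lemma}
\begin{proof}
Every factor in the definition of $\theta_{p,q}$ is at most $1$, which gives $(b)$. For $(a)$, take $k\in\Z_+$ with $(1+\log k)^2\geq h$. The factors with $j>k(p+1)$ are at most $1/h$, so $h^q\theta_{p,q}\leq h^{k(p+1)}$ for all $q$.

For $(c)$, take $n$ and $C$ from \eqref{beta}. We claim that $\theta_{p,q}\leq C\varepsilon^{p-n(q+1)}$, so that $h=\varepsilon^n$ and $D=C\varepsilon^{-n}$ will do. If $p\leq n(q+1)$, the right-hand side is at least $1$. Otherwise $k=\lfloor p/n\rfloor$ satisfies $q<k$ and $p-n<nk\leq p$, whence
\[
\theta_{p,q}\leq\prod_{k<j\leq nk}\frac{m_j}{m_{nk}}\leq C\varepsilon^{nk}\leq C\varepsilon^{p-n(q+1)}.\qedhere
\]
\end{proof}

Fix a non-negative function $\chi\in C^\infty(\R)$ with support in $[1/2,1]$ and integral $1$.

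\begin{proposition}\label{prop-basis}
Assume $(\gamma_2)$. There are $L\geq1$ and functions $\varphi_p\in C^\infty(\R)$ supported in $(0,\infty)$ such that $\MM(\varphi_p)=e_p$ and
\begin{equation}\label{pointwise}
x^q|\varphi_p^{(n)}(x)|\leq\frac{\|\chi^{(n)}\|_\infty}{m_1^{n+1}}\,L^{p+1}\,\theta_{p,q}\,\frac{M_q}{M_p},\qquad x\geq0,\ n,p,q\in\N.
\end{equation}
In particular, with constants $C_n$ independent of $p$ and $h$,
\begin{equation}\label{normbound}
\|\varphi_p\|_{n,h}\leq C_nL^p\,\Theta_p(h)/M_p.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Gamma$ be the supremum in $(\gamma_2)$. Fix $p$ and write $s=p+1$. Since $\log(j/s)\leq\sum_{k=s}^j1/k$, two applications of $(\gamma_2)$ give
\[
\sum_{j\geq s}\frac{\log(j/s)}{m_j^{1/2}}\leq\sum_{k\geq s}\frac1k\sum_{j\geq k}\frac1{m_j^{1/2}}\leq\Gamma\sum_{k\geq s}\frac1{m_k^{1/2}}\leq\frac{\Gamma^2s}{m_s^{1/2}}.
\]
Hence the numbers
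\[
b_j=1\quad(j<s),\qquad b_j=\Big(1+\log\frac js\Big)\Big(\frac{m_s}{m_j}\Big)^{1/2}\quad(j\geq s)
\]
have sum at most $(1+\Gamma+\Gamma^2)s$. They are chosen so that
\[
\frac{m_s^{q-p}}{(b_1\cdots b_q)^2}=\theta_{p,q}\frac{M_q}{M_p},\qquad q\in\N.
\]
Put $L=2e^{6(1+\Gamma+\Gamma^2)}$. Lemma \ref{lem-measure} with $r=m_s$ provides a measure $\nu_p$ on $[m_s,\infty)$ with moment sequence $e_p$ and $\int y^q\dd|\nu_p|(y)\leq(L/2)^{p+1}\theta_{p,q}M_q/M_p$. Define
\[
\varphi_p(x)=\frac1{\mu_p(\chi)}\int\chi\Big(\frac xy\Big)\frac{\dd\nu_p(y)}y.
\]
This function is smooth and vanishes for $x<m_s/2$. By Fubini's theorem,
\[
\mu_q(\varphi_p)=\frac{\mu_q(\chi)}{\mu_p(\chi)}\int y^q\dd\nu_p(y)=\delta_{p,q}.
\]
We have $\mu_p(\chi)\geq2^{-p}$, and only points $y\geq\max\{x,m_1\}$ contribute to $\varphi_p^{(n)}(x)$. Differentiating under the integral sign, we obtain
\[
x^q|\varphi_p^{(n)}(x)|\leq2^p\,\frac{\|\chi^{(n)}\|_\infty}{m_1^{n+1}}\int y^q\dd|\nu_p|(y),
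\]
and \eqref{pointwise} follows.
\end{proof}

\section{The Stieltjes moment problem in $\Sb_\ast(0,\infty)$}\label{sect-main}
Here is the full statement, which contains Theorem \ref{thm-intro}.

\begin{theorem}[{\cite[Thm.\ 6.1]{D}}]\label{thm-main}
Let $X$ denote either $\Si_{\{M_p\}}(0,\infty)$ or $\Sp_{\{M_p\}}(0,\infty)$.
\begin{itemize}
\item[$(a)$] For $\MM:\Sb_{(M_p)}(0,\infty)\to\Lambda_{(M_p)}$, surjectivity and the existence of a continuous linear right inverse are both equivalent to $(\gamma_2)$.
\item[$(b)$] $\MM:X\to\Lambda_{\{M_p\}}$ is onto precisely when $(\gamma_2)$ holds.
\item[$(c)$] $\MM:X\to\Lambda_{\{M_p\}}$ admits a continuous linear right inverse precisely when $(\gamma_2)$ and $(\beta_2)$ hold.
\end{itemize}
\end{theorem}

Because of \eqref{inclusions} and the inclusion $\Lambda_{(M_p)}\subseteq\Lambda_{\{M_p\}}$, it is enough to prove the next two propositions.

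\begin{proposition}\label{prop-suff}
Assume $(\gamma_2)$.
\begin{itemize}
\item[$(a)$] $\MM:\Sb_{(M_p)}(0,\infty)\to\Lambda_{(M_p)}$ admits a continuous linear right inverse.
\item[$(b)$] $\MM:\Si_{\{M_p\}}(0,\infty)\to\Lambda_{\{M_p\}}$ is onto.
\item[$(c)$] If also $(\beta_2)$ holds, the mapping in $(b)$ admits a continuous linear right inverse.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop-nec}
\leavevmode
\begin{itemize}
\item[$(a)$] If $\Lambda_{(M_p)}\subseteq\MM(\Sp_{\{M_p\}}(0,\infty))$, then $(\gamma_2)$ holds.
\item[$(b)$] If $\MM:\Sp_{\{M_p\}}(0,\infty)\to\Lambda_{\{M_p\}}$ admits a continuous linear right inverse, then $(\beta_2)$ holds.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop-suff}]
With the functions of Proposition \ref{prop-basis}, put
\[
Ra=\sum_{p=0}^\infty a_p\varphi_p.
\]
Suppose that $h,D,K>0$ satisfy $\Theta_p(h)\leq DK^p$ for all $p$. By \eqref{normbound},
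\[
\sum_{p=0}^\infty|a_p|\,\|\varphi_p\|_{n,h}\leq2C_nD\|a\|_{2KL},\qquad n\in\N.
\]
So $R:\Lambda_{2KL}\to\Sb_h$ is continuous. Each $\mu_q$ is continuous on $\Sb_h$, so $\MM(Ra)=a$. The three assertions now correspond to the three parts of Lemma \ref{lem-theta}.

$(a)$ Every $h\geq1$ admits suitable $D$ and $K$. Hence $R:\Lambda_{(M_p)}\to\Sb_{(M_p)}(0,\infty)$ is continuous.

$(b)$ We may take $h=D=K=1$. Given $a\in\Lambda_{\{M_p\}}$, choose $\tau>0$ so small that $(\tau^pa_p)_{p\in\N}\in\Lambda_{2L}$, and let $\psi\in\Sb_1$ be the image of this sequence under $R$. Then $\varphi(x)=\tau\psi(\tau x)$ belongs to $\Sb_\tau$, and $\mu_q(\varphi)=\tau^{-q}\mu_q(\psi)=a_q$.

$(c)$ Every $K\in(0,1)$ admits suitable $h$ and $D$. Hence $R$ maps each step of the inductive limit $\Lambda_{\{M_p\}}$ continuously into $\Si_{\{M_p\}}(0,\infty)$, and it is continuous on the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-nec}]
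$(a)$ Take $B$ and the functions $f_p$ from Lemma \ref{lem-baire}$(a)$. Fix $p\in\Z_+$, write $f=f_{2p}$, and consider the Cauchy transforms
\[
F_k(z)=\int_0^\infty\frac{x^kf(x)}{x-z}\dd x,\qquad z\in\C\setminus[0,\infty),\ k\in\N.
\]
They satisfy $F_{k+1}(z)=\mu_k(f)+zF_k(z)$. Since $\MM(f)=e_{2p}$, this gives
\begin{equation}\label{cauchy}
F_{2p+1}(z)=1+z^pF_{p+1}(z)=z^{-q}F_{2p+1+q}(z),\qquad q\in\N.
\end{equation}
Put $\rho=m_p/(8B^4)$ and $g(t)=F_{2p+1}(\rho(t+i)^2)$. This function is holomorphic for $\im t>-1$. The first identity in \eqref{cauchy}, at $z=-4\rho$, yields
\[
|g(i)-1|\leq(4\rho)^pI_p(f)\leq(4\rho)^pB^{3p+1}\frac{M_p}{M_{2p}}\leq\Big(\frac{4\rho B^4}{m_p}\Big)^p\leq\frac12.
\]
Next let $\im t\geq0$ and $z=\rho(t+i)^2$. Then $|z|\geq\rho|t|^2$. Also $|x-z|\geq\rho$ for $x\geq0$, because both numbers $\sqrt{x/\rho}\pm(t+i)$ have modulus at least $1$. By the second identity in \eqref{cauchy}, for $t\neq0$ and all $q\in\N$,
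\[
|g(t)|\leq\frac{I_{2p+1+q}(f)}{\rho\,(\rho|t|^2)^q}\leq\frac{B^{4p+2}m_{2p+1}}\rho\prod_{j=2p+2}^{2p+1+q}\frac1{(c_j|t|)^2},\qquad c_j=\Big(\frac{m_p}{8B^5m_j}\Big)^{1/2}.
\]
The factor in front of the product is at most $8B^{4p+6}H^{2p+1}/m_1\leq e^{Cp}$, with $C$ independent of $p$. The case $q=0$ shows that $g$ is bounded on the closed upper half-plane. For $j\geq2p+2$ the numbers $c_j$ are at most $1$ and decrease to $0$. Choosing $q$ so that the product contains exactly the indices with $c_j|t|>1$, we get
\[
\log|g(t)|\leq Cp-2\sum_{j\geq2p+2}\log^+(c_j|t|).
\]
For $0<c\leq1$ we have
\[
\int_{-\infty}^\infty\frac{\log^+(c|t|)}{1+t^2}\dd t\geq\int_{1/c}^\infty\frac{\log(ct)}{t^2}\dd t=c.
\]
Since $|g(i)|\geq1/2$, the Poisson inequality \eqref{poisson} now gives
\[
\frac2\pi\sum_{j\geq2p+2}c_j\leq Cp+\log2.
\]
Thus $\sum_{j\geq2p+2}(m_p/m_j)^{1/2}=O(p)$. The $p+2$ terms with $p\leq j\leq2p+1$ are each at most $1$, and $(\gamma_2)$ follows.

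$(b)$ Let $R$ be a continuous linear right inverse and let $\varepsilon>0$. We apply Lemma \ref{lem-baire}$(b)$ twice, with parameters $\varepsilon$ and $1$. For $1\leq k\leq p$, the Cauchy-Schwarz inequality gives
\[
1=\mu_p(Re_p)^2\leq I_k(Re_p)\,I_{2p-k}(Re_p)\leq\varepsilon^pB_\varepsilon^{k+1}B_1^{2p+1}\,\frac{M_k}{M_p}\,\frac{M_{2p-k}}{M_p}.
\]
By $(\operatorname{lc})$, we have $M_{2p-k}/M_p\leq m_{2p}^{p-k}$ and $M_{2p}/M_p\leq m_{2p}^p$. Therefore
\[
\prod_{k<j\leq2p}\frac{m_j}{m_{2p}}=\frac{M_{2p}}{M_k\,m_{2p}^{2p-k}}\leq\frac{M_p}{M_k}\,\frac{M_p}{M_{2p-k}}\leq\varepsilon^pB_\varepsilon^{k+1}B_1^{2p+1}.
\]
Choose $l\in\Z_+$ with $2^l\geq B_\varepsilon$, and take $p=lk$ and $n=2l$. Then
\[
\prod_{k<j\leq nk}\frac{m_j}{m_{nk}}\leq B_\varepsilon B_1\big(B_1\sqrt{2\varepsilon}\,\big)^{nk},\qquad k\in\Z_+.
\]
As $B_1$ does not depend on $\varepsilon$, this proves \eqref{beta}.
\end{proof}

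\section{The Stieltjes moment problem in $\Sb^\dagger_\ast(0,\infty)$}\label{sect-dagger}
The smoothness of our solutions comes from $\chi$ alone, so a better choice of $\chi$ also recovers \cite[Thm.\ 7.2]{D}. Let $(A_p)_{p\in\N}$ be a log-convex weight sequence with $\sum_{p\geq1}A_{p-1}/A_p<\infty$. For $h>0$, consider the Banach space of smooth functions on $\R$ supported in $[0,\infty)$ for which
\[
\|\varphi\|^A_h=\sup_{n,q\in\N}\sup_{x\geq0}\frac{h^{n+q}x^q|\varphi^{(n)}(x)|}{A_nM_q}<\infty.
\]
The projective limit of these spaces as $h\to\infty$ is $\Sb^{(A_p)}_{(M_p)}(0,\infty)$. Their inductive limit as $h\to0^+$ is $\Sb^{\{A_p\}}_{\{M_p\}}(0,\infty)$.

\begin{theorem}
Theorem \ref{thm-main} remains true with $\Sb^{(A_p)}_{(M_p)}(0,\infty)$ in place of $\Sb_{(M_p)}(0,\infty)$ and with $X=\Sb^{\{A_p\}}_{\{M_p\}}(0,\infty)$.
\end{theorem}
\begin{proof}
Both spaces are continuously included in $\Sp_{\{M_p\}}(0,\infty)$, so the conditions are necessary by Proposition \ref{prop-nec}. By the Denjoy-Carleman theorem \cite[Thm.\ 4.2]{Komatsu}, the function $\chi$ of Section \ref{sect-constr} can be chosen with $\sup_nh^n\|\chi^{(n)}\|_\infty/A_n<\infty$ for every $h>0$. Then \eqref{pointwise} gives $\|\varphi_p\|^A_h\leq C'_hL^p\,\Theta_p(h)/M_p$, with $C'_h$ independent of $p$. The proof of Proposition \ref{prop-suff} applies with this bound in place of \eqref{normbound}. In part $(b)$ one uses that $\|\tau\psi(\tau\,\cdot)\|^A_\tau\leq\|\psi\|^A_1$ for $0<\tau\leq1$.
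\end{proof}

\begin{remark}
Debrouwere deduces from Theorem \ref{thm-main} the analogous characterizations for the Borel-Ritt problem on the upper half-plane \cite[Thm.\ 7.4]{D}. That deduction \cite[Prop.\ 7.6]{D} does not depend on how Theorem \ref{thm-main} is proved, and we do not repeat it.
\end{remark}

\end{document}
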